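# Sharp Runtime Bounds for Greedy Rejection Coding

Claude

*Autonomous unpublished manuscript*

## Abstract

Relative entropy coding (REC) communicates an exact sample from a target $Q$ with the help of a shared proposal $P$. Let $\kappa=D_{\mathrm{KL}}[Q\|P]$. For distributions on $\mathbb R$ with unimodal $dQ/dP$, Flamich, Markou and Hernández-Lobato (2023) showed that greedy rejection coding (GRC) with sample splitting takes at most $4.82\kappa+O(1)$ steps in expectation. They conjectured that dyadic splitting takes at most $\kappa+O(1)$.

We disprove this conjecture: the worst-case excess over $\kappa$ is $\log\kappa-\log\log\kappa+O(1)$, although the excess is bounded for Gaussian pairs. One random rotation of the dyadic partition repairs it. The rotated algorithm rejects between $\kappa-2$ and $\kappa+5.5$ proposals on average, and no partition fixed in advance does better in the worst case, up to an additive constant. We extend this result to multimodal ratios and show that the exact leading constant for sample splitting is $2\ln2$. Finally, by starting below the root of the partition tree, we reduce the expected runtime to $T+8$ steps for any $T\ge1$, at a cost of $\log(1+\kappa/T)+O(1)$ further bits. We prove that this trade-off is optimal for dyadic trees.

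## 1 Introduction and motivation

Learnt compression and private federated learning both call for transmitting a random sample from a continuous distribution known only to the sender. Relative entropy coding does this without quantisation. Its communication cost is well understood (Li and El Gamal, 2018a; Li, 2026), and the main obstacle to using it is encoding time (Flamich and Gündüz, 2026).

**Fast algorithms in one dimension.** General-purpose REC is computationally hard (Agustsson and Theis, 2020), so fast algorithms must exploit structure. A standard assumption is that $Q$ and $P$ are distributions on $\mathbb R$ with a unimodal density ratio. For this class, Flamich et al. (2023) introduced GRC with sample splitting (GRCS) and with dyadic splitting (GRCD). Their main theorem bounds the expected runtime of GRCS by $\beta\kappa+O(1)$, with $\beta\approx4.82$.

**Limitations of existing bounds.** The smallest leading constant we know of for this class is $1/(\log e-1)\approx2.26$, from the analysis of branch-and-bound greedy Poisson rejection sampling in Flamich (2024, Chapter 5). On the basis of Gaussian experiments, Flamich et al. (2023) conjectured that GRCD attains $\beta=1$. To our knowledge this has remained open, as has the question of how many steps are necessary.

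**Our contributions.**

- We introduce GRC with a randomly rotated dyadic partition (GRCR) and prove that it takes $\kappa+O(1)$ steps. For ratios with $M$ modes the bound is $\kappa+\log M+O(1)$. We give matching lower bounds.
- We disprove the GRCD conjecture and determine the worst-case runtime of GRCD up to an additive constant. We prove the conjectured bound for Gaussian pairs and for monotone ratios.
- We show that the bound $\beta\kappa+O(1)$ holds for GRCS if and only if $\beta>2\ln2\approx1.39$.
- We give a warm-started variant with an optimal trade-off between steps and index length. At one extreme it matches the codelength guarantee of Flamich et al. (2023) with at most **nine** proposals on average, whatever the value of $\kappa$.

## 2 Background and related work

**Setting.** We write $\log$ for the base-2 logarithm, $y_+=\max\{y,0\}$, $r=dQ/dP$ and $\kappa=D_{\mathrm{KL}}[Q\|P]<\infty$. The symbol $O(1)$ denotes a quantity bounded in absolute value by a universal constant. The ratio $r$ is *unimodal* if every set $\{r>h\}$ is an interval. It is *$M$-modal* if its domain can be cut into $M$ intervals on each of which it is unimodal.

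Except in Theorem 1, $P$ is a continuous distribution on $\mathbb R$. Applying its CDF preserves $\kappa$ and modality, so we take $P$ to be uniform on $[0,1]$. As in earlier work, runtime means the number of proposals examined.

**REC with rejection sampling.** Harsha et al. (2007) introduced greedy rejection sampling. Flamich and Theis (2023) allowed its proposal to shrink from step to step, and we use their description in terms of levels. GRC combines this sampler with the partitioning processes of A* coding (Flamich et al., 2022). Flamich (2023) developed a Poisson-process counterpart with $O(\kappa)$ runtime.

**Definition 1 (Partitioning process).** A partitioning process is a random family of measurable cells $(Z_n)_{n\ge1}$ in which $Z_1$ is the whole space and $Z_{2n},Z_{2n+1}$ partition $Z_n$. Node $n$ has depth $\lfloor\log n\rfloor$ and carries a shared proposal $X_n\sim P(\cdot\mid Z_n)$.

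The process is *oblivious* if its law does not depend on $Q$ and, given all of $Z$, the proposals are independent with these laws. An oblivious process is *balanced* if every cell of depth $d$ has $P$-mass $2^{-d}$.

GRCD uses the dyadic intervals, which form a balanced process. GRCS cuts each cell at its own proposal, so its process is not oblivious.

**REC with layers and dithering.** Li and El Gamal (2018b) draw a point under the graph of a density and transmit a dyadic cell contained in the corresponding level set. Hegazy and Li (2022) combine the same layering with dithering for additive noise. These schemes need no sequential search, but they pay for the width of the level set. That cost is measured by the channel simulation divergence of Goc and Flamich (2024), which can exceed $\kappa$ by about $\log\kappa$. Restricting the search to a privately chosen cell appears in Theis and Yosri (2022) and He et al. (2024).

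**Ideas we borrow.** Our counting of cells that straddle a level set follows Li and El Gamal (2018b). Random shifts of grids are classical (Ziv, 1985; Arora, 1998). Controlling a logarithmic cost through a survival probability goes back to Harsha et al. (2007). The factor 2 in Theorem 5 is the one familiar from random binary search trees (Devroye, 1988). The union bound in Theorem 7 adapts an argument of Goc and Flamich (2024).

## 3 Greedy Rejection Coding with Rotations and Warm Starts

### 3.1 Algorithm definition

**Overview.** GRC descends the tree while raising a level $\ell$, below which the target has already been accounted for. The mass remaining in a set $S$ is
$$m(S,\ell)=\int_S(r-\ell)_+\,dP.$$

**Algorithm 1 (GRC).** Start with $n=1$ and $\ell=0$, and repeat:

1. Set $\ell'=\ell+m(Z_n,\ell)/P(Z_n)$.
2. Draw a private height uniformly from $(\ell,\ell')$. If it is below $r(X_n)$, return $X=X_n$ and the index $n$.
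3. Otherwise, privately choose a child $c\in\{2n,2n+1\}$ with probability proportional to $m(Z_c,\ell')$. Set $n\leftarrow c$ and $\ell\leftarrow\ell'$.

This is the algorithm of Flamich et al. (2023, Definition 5). Their ruled-out density equals $\min\{r,\ell\}$ on the active cell, and their remaining mass is $m(Z_n,\ell)$.

We write $D$ for the depth of the returned node and $N$ for the number of proposals examined. The path to that node consists of $D$ bits. When the search starts at the root, $N=D+1$.

**Definition 2 (Rotated dyadic process).** Let $\Theta$ be shared and uniform on $[0,1)$. The cells of depth $d$ are the arcs
$$\Theta+[k2^{-d},(k+1)2^{-d})\pmod 1,\qquad 0\le k<2^d.$$
GRC with this balanced process is called **GRCR**.

Each cell is a union of at most two intervals, so GRCR needs the same primitives as GRCD.

**Warm starts.** Fix $T\ge1$, and put $y_0=0$ and $y_i=2^{iT}$ for $i\ge1$. Slice $r$ horizontally as $r=\sum_ip_ir_i$, where
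$$p_ir_i=\min\{r,y_{i+1}\}-\min\{r,y_i\},\qquad\int r_i\,dP=1.$$

**Algorithm 2 (Warm-started GRCR).**

1. Privately draw $X'\sim Q$ and $H'$ uniform on $(0,r(X'))$. Let $i$ satisfy $y_i<H'\le y_{i+1}$.
2. Set $d_i=\lfloor iT+\log(1/p_i)\rfloor$, and find the rotated cell of depth $d_i$ containing $X'$.
3. Run Algorithm 1 for the ratio $r_i$, starting from that cell with $\ell=0$.

The decoder receives only the final index and does not need $i$. The remaining masses of $r_i$ are rescaled differences of those of $r$, so the only new primitive is one private sample from $Q$.

### 3.2 Theoretical results

**Correctness.** Flamich et al. (2023) prove correctness under any one of three additional assumptions. For oblivious processes, none is needed (Appendix A).

**Theorem 1 (Correctness).** *Let $Q\ll P$ be probability measures on any measurable space, and let $Z$ be oblivious. Then Algorithm 1 terminates almost surely and returns $X\sim Q$.*

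**The runtime of GRCR is optimal.** The next two theorems are proved in Appendix B.

**Theorem 2 (GRCR runtime).** *If $r$ is unimodal, GRCR satisfies*
$$\kappa-2\le\mathbb E[D]\le\kappa+5.5.$$
*More generally, suppose that countably many intervals $B_i$ partition the domain and that $r$ is unimodal on each. Then*
$$\mathbb E[D]\le\kappa+\sum_iQ(B_i)\log\frac1{Q(B_i)}+5.5.$$
*In particular, $\mathbb E[D]\le\kappa+\log M+5.5$ for every $M$-modal ratio.*

**Theorem 3 (Lower bound for oblivious processes).** *Let $Z$ be oblivious, and let $k,M,n$ be positive integers with $n\le k+\log M$. There is an $M$-modal ratio with $\kappa=k$ for which Algorithm 1 satisfies*
$$\mathbb E[D]\ge n-2-n(n+1)2^{-k-1}.$$

Taking $M=1$ and $n=k$ gives $\mathbb E[D]\ge\kappa-3$. If $M$ is a power of two and $\kappa+\log M\le2^{\kappa/2}$, we get $\mathbb E[D]\ge\kappa+\log M-3$. Taking $n=2^k$ and $M$ large gives $\mathbb E[D]\ge2^{\kappa-1}-3$, so some structural assumption is necessary.

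**The GRCD conjecture.** The idea behind Theorem 2 is that a random grid rarely cuts a level set of $r$ while the cells are much wider than that set. A fixed grid can cut many nested level sets too early. We quantify the loss in Appendix C.

**Theorem 4 (GRCD runtime).** *For $\kappa_0\ge4$, GRCD satisfies*
$$\sup\{\mathbb E[D]-\kappa:\ r\text{ unimodal},\ \kappa\le\kappa_0\}=\log\kappa_0-\log\log\kappa_0+O(1).$$
*However, $\mathbb E[D]\le\kappa+9$ if $r$ is monotone, or if $Q$ and $P$ are Gaussian with a unimodal ratio.*

The returned index has $D+1$ binary digits, so the conjecture fails for index length as well as runtime. The second statement explains the experiments that suggested it.

**The exact constant for GRCS.** The following is proved in Appendix D.

**Theorem 5 (GRCS runtime).** *If $r$ is unimodal, GRCS returns $X\sim Q$ and*
$$\mathbb E[D]\le(2\ln2)\kappa+3\ln(\kappa+1)+O(1).$$
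*There are unimodal ratios with arbitrarily large $\kappa$ for which*
$$\mathbb E[D]\ge(2\ln2)\kappa+\tfrac12\ln(\kappa+1)-O(1).$$
*Hence a bound $\mathbb E[D]\le\beta\kappa+C_\beta$ holds for all unimodal ratios if and only if $\beta>2\ln2$.*

**Below linear runtime.** Theorem 3 concerns searches that begin at the root. Warm starts avoid it. The remaining results are proved in Appendix E.

**Theorem 6 (Warm starts).** *If $r$ is unimodal and $T\ge1$, Algorithm 2 returns $X\sim Q$ and*
$$\mathbb E[N]\le T+8,\qquad\mathbb E[D]\le\kappa+\log(1+\kappa/T)+7.$$

For a converse, define a *tree sampler* to be any algorithm that examines proposals of a balanced process one at a time and returns one of those examined. Each choice of node may depend on $Q$, on $Z$, on the proposals seen so far, and on randomness independent of the proposals.

**Theorem 7 (Optimality of the trade-off).** *There are unimodal ratios with arbitrarily large $\kappa$ for which every tree sampler with output law $Q$ satisfies*
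$$\mathbb E[D]\ge\kappa+\log\frac{\kappa}{\mathbb E[N]}-2.$$

Theorem 6 is therefore optimal up to an additive constant throughout $1\le T\le\kappa$. In particular, a tree sampler needs $\Omega(\kappa)$ proposals in the worst case to achieve expected depth $\kappa+O(1)$.

**Codelength.** In reverse channel coding, the encoder observes $Y$ and uses $Q=P_{X\mid Y}$ and $P=P_X$. Both parties know the mutual information $\mathbb I=\mathbb I[X;Y]$.

**Corollary 1.** *Suppose the ratio is unimodal for almost every $Y$. There are prefix codes with the following guarantees, averaged over $Y$.*

| Algorithm | Expected proposals, at most | Expected bits, at most |
|---|---|---|
| GRCR | $\mathbb I+6.5$ | $\mathbb I+\log(\mathbb I+7)+8$ |
| Algorithm 2, any $T\ge1$ | $T+8$ | $\mathbb I+\log(\mathbb I+1)+\log(1+\mathbb I/T)+O(1)$ |
| Algorithm 2, $T=1$ | $9$ | $\mathbb I+2\log(\mathbb I+1)+O(1)$ |

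The last codelength is the one stated for GRCS by Flamich et al. (2023), there with a runtime bound of $4.82\,\mathbb I+O(1)$.

## 4 Conclusion and Future Work

**Summary.** We determined the worst-case runtimes of GRCS and GRCD and settled the GRCD conjecture in the negative. A random rotation achieves the conjectured bound, which is optimal among oblivious processes. Warm starts then give the optimal exchange between proposals and index length on dyadic trees.

**Limitations and further work.** We count proposals and assume exact evaluation of $r$ and $m$. Writing out the index still takes order $\kappa$ bit operations. Theorem 7 bounds the depth of the returned node, so it does not exclude a different code that achieves $\mathbb I+\log(\mathbb I+1)+O(1)$ bits in constantly many steps. We have not identified the coefficient of the logarithmic term for GRCS. Our runtime bounds are one-dimensional, and the multivariate problem remains open.

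## A Proof of correctness: Theorem 1

**Proof outline.** We first express the law of the output through a recursion for the levels. This proves correctness and identifies $D$ with a first-passage time, which we use for all oblivious processes.

### A.1 The level recursion

Condition on an oblivious $Z$ and ignore $P$-null cells. Let $C_d(x)$ be the cell of depth $d$ containing $x$, and let $\Pi_df(x)$ be the $P$-average of $f$ over it. Let $L_d(x)$ be the level with which the algorithm enters $C_d(x)$. Then $L_0=0$ and
$$L_{d+1}=L_d+\Pi_d(r-L_d)_+=\Pi_d\max\{r,L_d\}.$$
Consequently,
$$\Pi_dr\le L_{d+1}\le\sum_{j=0}^d\Pi_jr.\tag{1}$$

**Lemma 1 (Law of the output).** *For every measurable $A$,*
$$\mathbb P(D=d,\,X\in A\mid Z)=\int_A\big(\min\{r,L_{d+1}\}-\min\{r,L_d\}\big)\,dP.$$

*Proof.* We show by induction that a node with cell $S$ and level $\ell$ is reached with probability $m(S,\ell)$. This holds at the root.

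Once the node is reached, its proposal and height are uniform on $S\times(\ell,\ell')$, a box of $P\otimes\mathrm{Leb}$-measure $m(S,\ell)$. The probability of reaching the node and accepting a point of $A$ is therefore
$$\int_{A\cap S}\big(\min\{r,\ell'\}-\min\{r,\ell\}\big)\,dP.$$
The probability of reaching it and rejecting is $m(S,\ell')$. Step 3 divides this between the children as required. Summing over the nodes of depth $d$ proves the lemma. ∎

**Proof of Theorem 1.** Let $L_\infty=\lim_dL_d$ and $f=(r-L_\infty)_+$. Let $\mathcal F$ be the σ-algebra generated by the cells. We have
$$0\le\Pi_df\le L_{d+1}-L_d.$$
On the $\mathcal F$-measurable set $\{L_\infty<\infty\}$, the right side tends to zero. By martingale convergence, $\mathbb E_P[f\mid\mathcal F]=0$ there. Since $f=0$ off that set, $\int f\,dP=0$. Hence $L_\infty\ge r$ almost everywhere, and summing Lemma 1 over $d$ gives $\mathbb P(D<\infty,X\in A\mid Z)=Q(A)$. ∎

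### A.2 Sampling under the graph

Let $(X,H)$ be uniform on $\{(x,h):0<h<r(x)\}$ and independent of $Z$. By Lemma 1, we may realise the joint law of the output and its depth by setting
$$D=\min\{d:H\le L_{d+1}(X)\}.$$
Call a depth $d$ *bad* if $\Pi_dr(X)<H$. By (1),
$$D\le d\ \text{ whenever $d$ is not bad},\qquad\text{so}\qquad D\le\#\{\text{bad depths}\}.\tag{2}$$

**Lemma 2 (Heights and masses).**

*(i) We have $\mathbb E[\log H]=\kappa-\log e$ and $\mathbb E[(\log H)_+]\le\kappa$.*

*(ii) Let a countably valued label $G$ and a set $I$ be determined by $(X,H)$, and let $(X',H',G')$ be an independent copy of $(X,H,G)$. Fix $g$ with $p_g=\mathbb P(G=g)>0$. Suppose that $G=G'=g$ and $H'>H$ together imply $X'\in I$. Then*
$$\mathbb E\left[\log\frac1{Q(I)};\,G=g\right]\le p_g\log\frac e{p_g}.$$

*Proof.* (i) The variable $H/r(X)$ is uniform on $(0,1)$, which gives the identity. The density of $H$ is $P(r>h)\le1$. Thus the negative part of $\log H$ has mean at most $\int_0^1\log(1/h)\,dh=\log e$.

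(ii) Let $F_g$ be the CDF of $H$ given $G=g$, which is continuous. On $\{G=g\}$ we have $Q(I)\ge p_g(1-F_g(H))$, and $1-F_g(H)$ is conditionally uniform. ∎

By convexity, $\phi+2^{1-\phi}\le2$ for $\phi\in[0,1]$. Applying this with $\phi=\lceil v\rceil-v$ gives
$$\sum_{d\ge0}\min\{1,2^{v-d}\}\le v+2\qquad(v\ge0).\tag{3}$$

**Lemma 3 (Pointwise lower bound).** *For a balanced process,*
$$\mathbb E[D\mid X=x,Z]=\sum_{d\ge0}\left(1-\frac{L_{d+1}(x)}{r(x)}\right)_+\ge\log r(x)-2.$$

*Proof.* The identity holds because $H$ is uniform on $(0,r(x))$ given $X=x$. Since $\Pi_jr\le2^j$, (1) gives $L_{d+1}\le2^{d+1}$. We may assume $\log r(x)=n+\phi\ge0$, with $n$ an integer and $0\le\phi<1$. The first $n$ terms then sum to at least $n-2^{1-\phi}\ge n+\phi-2$. ∎

## B Optimality of GRCR: Theorems 2 and 3

**Lemma 4 (Few bad depths).** *Let $Z$ be the rotated dyadic process. Suppose $r>h>0$ on an interval $I$ of positive length, and let $X$ be uniform on $I$ and independent of $\Theta$. Put $t=\log(h/Q(I))$. For each integer $d_0\ge0$,*
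$$\mathbb E\,\#\{d\ge d_0:\Pi_dr(X)<h\}\le(t-d_0)_++4.$$

*Proof.* Write $P(I)=2^{-u}$. At most $(t-d_0)_++1$ integers satisfy $d_0\le d<t$. We bound the probability that $\Pi_dr(X)<h$ for each $d\ge t$.

*Case $d\le u$.* The grid $\Theta+2^{-d}\mathbb Z$ meets the interior of $I$ with probability $2^{d-u}$. If it does not, then $I\subseteq C_d(X)$ up to endpoints, and $\Pi_dr(X)\ge2^dQ(I)\ge h$.

*Case $d>u$.* We can write $C_d(X)=X+2^{-d}[-V,1-V)$ modulo 1, with $V$ uniform and independent of $X$. Given $V$, this arc lies in $I$ except with probability at most $2^{u-d}$. When it lies in $I$, we have $\Pi_dr(X)>h$.

In both cases the probability is at most $2^{-|d-u|}$. With $\phi=u-\lfloor u\rfloor$,
$$\sum_{d\in\mathbb Z}2^{-|d-u|}=2^{1-\phi}+2^\phi\le3.\qquad∎$$

**Proof of Theorem 2.** The lower bound is Lemma 3. For the upper bound, let $G$ be the index with $X\in B_G$, and put $I=B_G\cap\{r>H\}$. Given $(H,G)$, the point $X$ is uniform on the interval $I$. By (2) and Lemma 4 with $d_0=0$,
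$$\mathbb E[D]\le\mathbb E[(\log H)_+]+\mathbb E\left[\log\frac1{Q(I)}\right]+4.$$
Lemma 2(ii) applies to every label. Together with Lemma 2(i), it gives
$$\mathbb E[D]\le\kappa+\sum_iQ(B_i)\log\frac1{Q(B_i)}+\log e+4.$$
Finally, $4+\log e<5.5$. ∎

**Proof of Theorem 3.** Cut $[0,1]$ into $M$ equal blocks, and each block into $2^k$ intervals of length $\delta=2^{-k}/M\le2^{-n}$. Choose one interval uniformly from each block, independently of each other and of $Z$. Let $A$ be their union and $r=2^k\mathbf 1_A$. This ratio is $M$-modal and has $\kappa=k$.

By Lemma 1 and (1),
$$\mathbb P(D\le d\mid A,Z)\le\int_AL_{d+1}\,dP\le\sum_{j=0}^d\ \sum_{C\text{ of depth }j}2^k\,\frac{P(A\cap C)^2}{P(C)}.$$
For a fixed cell $C$, the variable $P(A\cap C)$ is a sum of independent terms in $[0,\delta]$, with total mean $2^{-k}P(C)$. Its second moment is therefore at most $2^{-2k}P(C)^2+\delta2^{-k}P(C)$. There are at most $2^j$ cells of depth $j$, so averaging over $A$ and $Z$ gives
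$$\mathbb P(D\le d)\le(d+1)2^{-k}+2^{d+1}\delta.$$
Summing $\mathbb P(D>d)$ over $0\le d<n$ yields the claimed bound on average over $A$. It therefore holds for some $A$. ∎

## C The runtime of GRCD: Theorem 4

We ignore endpoints of intervals throughout this section.

### C.1 Three conditional bounds

Let $J=\{r>H\}$, and define
$$u=\log\frac1{P(J)},\qquad t=\left\lceil\left(\log\frac H{Q(J)}\right)_+\right\rceil.$$
Lemma 2 with a constant label gives $\mathbb E[t]\le\kappa+\log e+1\le\kappa+3$.

Let $\sigma$ be the greatest depth at which a single dyadic cell contains $J$. The midpoint $c$ of that cell lies in the interior of $J$. Let $I$ be the part of $J$ on the same side of $c$ as $X$. Note that $J,u,t,\sigma$ and $c$ are functions of $H$.

**Lemma 5.**

*(a) If $t\le\sigma$, then $D\le t$.*

*(b) We always have $\mathbb E[D\mid H]\le u+3$.*

*(c) If $\sigma<t$, then $\mathbb E[D\mid H,I]\le t+3+\log(1/Q(I))$.*

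*Proof.* (a) Here $J\subseteq C_t(X)$, so $\Pi_tr(X)\ge2^tQ(J)\ge H$. Apply (2).

(b) At most two cells of depth $d$ meet $J$ without being contained in it. So depth $d$ is bad with conditional probability at most $\min\{1,2^{u+1-d}\}$. Apply (2) and (3).

(c) Put $d_*=\max\{\sigma+1,\lceil\log(H/Q(I))\rceil\}$, and let $d\ge d_*$. The endpoint $c$ of $I$ is a grid point at depth $d$.

If $2^{-d}\ge P(I)$, then $I\subseteq C_d(X)$ and $d$ is not bad. Otherwise at most one cell meets $I$ without being contained in it, so $d$ is bad with probability at most $2^{-d}/P(I)$. These probabilities sum to at most 2.

Thus $\mathbb E[D\mid H,I]\le d_*+2$. Since $\sigma+1\le t$ and $\log H\le t$, we have $d_*\le t+\log(1/Q(I))+1$. ∎

### C.2 The upper bound

As the height $h$ increases, $\{r>h\}$ shrinks. Hence $\sigma(h)$ is nondecreasing and determines $c(h)$. For each value $s$ taken by $\sigma$, let $s^+$ be the next larger value taken, or $\infty$ if there is none. We claim that
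$$u\le\sigma^++1.\tag{4}$$
Indeed, if $\sigma^+<\infty$, then $J$ contains the midpoints belonging to both $\sigma$ and $\sigma^+$. These are odd multiples of $2^{-\sigma-1}$ and $2^{-\sigma^+-1}$ respectively. They are distinct, so they are at least $2^{-\sigma^+-1}$ apart.

Suppose $\kappa\le\kappa_0$, and put $\lambda=\log\kappa_0-\log\log\kappa_0\ge1$. Call a value $s$ *wide* if $s^+-s>\lambda$. List the wide values as $s_0<s_1<\cdots$, so that $s_i\ge i\lambda$. Let $W$ be the event that $\sigma<t$ and $\sigma$ is wide.

**Outside $W$.** Either $t\le\sigma$, or (4) gives $u\le\sigma+\lambda+1\le t+\lambda$. By Lemma 5(a) and (b),
$$\mathbb E[D\mid H]\le t+3+\lambda.\tag{5}$$

**On $W$.** Label the point by $G=(i,\text{side})$, where $\sigma=s_i$ and the side is that of $X$ relative to $c$. Give points outside $W$ a separate label, which is omitted from the sums below. Lemma 2(ii) applies to the labels on $W$, so
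$$\mathbb E\left[\log\frac1{Q(I)};W\right]\le\sum_gp_g\log\frac e{p_g}.$$
Since $i\lambda\le\sigma<t$ on $W$, we have $\mathbb E[i;W]\le a$, where $a=(\kappa_0+3)/\lambda$. Define the probability distribution
$$\pi_{(i,\text{side})}=\frac1{2(a+1)}\left(\frac a{a+1}\right)^i.$$
The inequality $p\log(e/p)\le p\log(1/\pi)+\pi\log e$ now gives
$$\begin{aligned}\sum_gp_g\log\frac e{p_g}&\le\mathbb P(W)\log\big(2(a+1)\big)+a\log(1+1/a)+\log e\\&\le\mathbb P(W)\log(a+1)+1+2\log e.\end{aligned}$$
Combining this with (5) and Lemma 5(c),
$$\mathbb E[D]\le\mathbb E[t]+\max\{\lambda,\log(a+1)\}+4+2\log e.$$
As $\lambda\ge\frac13\log\kappa_0$, we have $\log(a+1)\le\lambda+O(1)$. Hence $\mathbb E[D]\le\kappa+\lambda+O(1)$. ∎

### C.3 The counterexample

We build a staircase in which most of each step lies just to the left of a coarse grid point, and all higher steps lie to its right.

Fix an integer $b\ge1$ and put $K=2^b$. For $k\ge1$, define
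$$\delta_k=K^{-3k},\qquad c_k=K^2\sum_{j=1}^k\delta_j,\qquad a_k=c_k-\delta_k,$$
with $c_0=0$. Then $c_{k-1}<a_k<c_k<1$ and
$$a_{k+1}-a_k=\gamma\delta_k,\qquad\gamma=1+K^{-1}-K^{-3}.$$
For $k=1,\dots,K$, let $r$ equal $h_k=1/(K\gamma\delta_k)$ on $[a_k,a_{k+1})$. Let $r=0$ elsewhere. This ratio is unimodal, each step has $Q$-mass $1/K$, and
$$\kappa=\frac1K\sum_{k=1}^K\log h_k\le2b\,2^b.$$

The intervals $[a_k,c_k)$ have total $Q$-mass $1/\gamma$. Fix $x\in[a_k,c_k)$ and put $n=3kb$, so that $2^n=K\gamma h_k$. We bound the cell averages at depths $n-i$, for $1\le i\le n$.

- For $i>2b$, we use $\Pi_{n-i}r(x)\le2^{n-i}=K\gamma h_k2^{-i}$.
- For $i\le2b$, the point $c_k$ is on the grid of depth $n-i$. Thus $C_{n-i}(x)=[c_k-2^i\delta_k,c_k)\subseteq[c_{k-1},c_k)$. On $[c_{k-1},a_k)$ we have $r\le h_kK^{-3}$, so $\Pi_{n-i}r(x)\le h_k(K^{-3}+2^{-i})$.

By (1),
$$\begin{aligned}\frac1{h_k}\sum_{d=0}^{n-1}L_{d+1}(x)&\le K\gamma\sum_{i>2b}i2^{-i}+\sum_{i=1}^{2b}i\,(K^{-3}+2^{-i})\\&\le\frac{\gamma(2b+2)}K+\frac{b(2b+1)}{K^3}+2<6.\end{aligned}$$
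The identity in Lemma 3 gives
$$\mathbb E[D\mid X=x]\ge n-6\ge\log r(x)+b-6.$$
At all other points we use the inequality in Lemma 3. Since $1-1/K\le1/\gamma\le1$,
$$\mathbb E[D]-\kappa\ge\frac{b-6}\gamma-2\left(1-\frac1\gamma\right)\ge b-7.$$
Given $\kappa_0\ge4$, take the largest $b$ with $2b\,2^b\le\kappa_0$. Then $b\ge\log\kappa_0-\log\log\kappa_0-O(1)$, which matches the upper bound. ∎

### C.4 Monotone ratios and Gaussian pairs

We have $u-t\le\log\big(Q(J)/(HP(J))\big)\le\log(\|r\|_\infty/H)$. Lemma 5(a) and (b) therefore give
$$\mathbb E[D\mid H]\le t+3+\Delta,\qquad\Delta=\min\left\{u-\sigma,\ \log\frac{\|r\|_\infty}H\right\}.$$
It suffices to show that $\mathbb E[\Delta]\le2\log e$, because then $\mathbb E[D]\le\kappa+4+3\log e<\kappa+9$.

If $r$ is monotone, $J$ has $0$ or $1$ as an endpoint, so $u-\sigma<1$.

For Gaussian pairs, an affine change of variable reduces the problem to $P=\mathcal N(0,1)$ and $Q=\mathcal N(\nu,\tau^2)$ with $\nu\ge0$. Unimodality forces $\tau\le1$, and $\tau=1$ gives a monotone ratio. For $\tau<1$, put $\mu=\nu/(1-\tau^2)$. In the original coordinate,
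$$\ln\frac{\|r\|_\infty}{r(x)}=\frac{(1-\tau^2)(x-\mu)^2}{2\tau^2}.$$

*Case $\mu\tau\le1$.* Since $\mu-\nu=\mu\tau^2$,
$$\mathbb E\left[\ln\frac{\|r\|_\infty}H\right]=1+\tfrac12(1-\tau^2)(1+\mu^2\tau^2)\le2.$$

*Case $\mu\tau>1$.* Write $J=(\mu-\rho,\mu+\rho)$. If $\rho\mu\le1$, then $\ln(\|r\|_\infty/H)\le\rho^2/(2\tau^2)\le1/2$. If $\rho\mu>1$, comparing the normal density at $x$ and at $x+2\rho$ gives
$$P([\mu+\rho,\infty))\le e^{-2\rho\mu}P([\mu-\rho,\infty))\le\tfrac12P([\mu-\rho,\infty)).$$
After applying the CDF of $P$, we therefore have $J\subseteq[1-2P(J),1]$, so $u-\sigma<2$. Either way, $\Delta\le2$. This completes the proof of Theorem 4. ∎

## D The runtime of GRCS: Theorem 5

Sample splitting is not oblivious, so Lemma 1 does not apply and we argue directly.

### D.1 The law of the accepted point

Choose $\mu\in[0,1]$ such that $r$ is nondecreasing to its left and nonincreasing to its right. Write $m(\ell)=\int(r-\ell)_+\,dP$. We now index cells and proposals by the step number.

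GRCS starts with $S_0=[0,1]$ and $L_0=0$. At step $d$, put
$$s_d=P(S_d),\qquad L_{d+1}=L_d+m(L_d)/s_d.$$
The algorithm draws $(X_d,H_d)$ uniformly from $S_d\times(L_d,L_{d+1})$ and accepts if $H_d<r(X_d)$. Let $S_{d+1}$ be the part of $S_d$ on the same side of $X_d$ as $\mu$. We define $S_{d+1}$ at the accepting step as well.

A rejection implies $r(X_d)<L_{d+1}$. By induction, $\{r>L_{d+1}\}\subseteq S_{d+1}$ up to a null set. The other child has no remaining mass, so this is Algorithm 1 with sample splitting.

**Lemma 6.** *GRCS terminates almost surely, and $(X,H)=(X_D,H_D)$ is uniform under the graph of $r$.*

*Proof.* Let $\nu_\ell$ be uniform on $\{(x,h):\ell<h<r(x)\}$. Condition on reaching step $d$ and on the past. The box $S_d\times(L_d,L_{d+1})$ has area $m(L_d)$. So the sub-probability law of the accepted point is $\nu_{L_d}$ restricted to heights below $L_{d+1}$, and the rejection probability is $m(L_{d+1})/m(L_d)$. Since $L_{d+1}$ is determined before the draw, induction gives
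$$\nu_0(A)=\mathbb P(D<d,\,(X,H)\in A)+\mathbb E[\nu_{L_d}(A);\,D\ge d].\tag{6}$$

Define $\bar L_0=0$ and $\bar L_{d+1}=\bar L_d+m(\bar L_d)$. The map $\ell\mapsto\ell+m(\ell)=\int\max\{r,\ell\}\,dP$ is nondecreasing and $s_d\le1$, so $L_d\ge\bar L_d$. Taking $A=\{h>\bar L_d\}$ in (6) gives $\mathbb P(D\ge d)\le m(\bar L_d)$. This tends to zero, since either $\bar L_d\to\infty$ or its increments vanish. Now let $d\to\infty$ in (6). ∎

### D.2 The upper bound

Let $a_d$ and $b_d$ be the distances from $\mu$ to the two ends of $S_d$. Define
$$\Phi_d=\ln(a_0/a_d)+\ln(b_0/b_d),$$
omitting a term if the initial distance is zero. Each step multiplies one of the two distances by a uniform variable. Given the past, the increment of $\Phi$ is thus exponential with mean 1. For $N'=N$, and for $N'=\min\{N,n\}$ with $n\ge1$, Wald's identity gives
$$\mathbb E[N']=\mathbb E[\Phi_{N'}].\tag{7}$$

Take $N'=\min\{N,n\}$ and put
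$$R=\max_{j<N'}\ln\frac{s_j}{|X_j-\mu|}.$$
Given the past, each term exceeds $y$ with probability at most $2e^{-y}$. Hence $\mathbb P(R>y)\le2e^{-y}\mathbb E[N']$, and so $\mathbb E[R]\le\ln(2\mathbb E[N'])+1$.

Let $s_*=s_{D-1}$, with $s_*=1$ if $D=0$. For $D\ge1$,
$$H\ge L_D\ge m(L_{D-1})/s_*\ge m(H)/s_*.$$
Thus in all cases $\ln(1/s_*)\le(\ln H)_++\ln(1/m(H))$. The function $m$ is the survival function of $H$, so $m(H)$ is uniform. Lemma 2(i) gives
$$\mathbb E[\ln(1/s_*)]\le\kappa\ln2+1.$$

For $j<\min\{N',D\}$ we have $|X_j-\mu|\ge s_*e^{-R}$. If $D<N'$, then $s_D\ge s_*e^{-R}$, because $s_D\ge|X_{D-1}-\mu|$ when $D\ge1$. In that case $|X_D-\mu|\ge s_*e^{-2R}$.

Each of $a_{N'}$ and $b_{N'}$ is either its initial value or one of these distances, and at most one comes from $X_D$. Therefore
$$\Phi_{N'}\le2\ln(1/s_*)+3R.$$
By (7), the finite number $x=\mathbb E[N']$ satisfies
$$x\le(2\ln2)\kappa+5+3\ln(2x).$$
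This first gives $x=O(\kappa+1)$, and then $x\le(2\ln2)\kappa+3\ln(\kappa+1)+O(1)$. Let $n\to\infty$. ∎

### D.3 The lower bound

For an integer $K\ge1$, take $\mu=1/2$ and
$$r(x)=\frac1{z\max\{|x-\frac12|,2^{-K}\}},\qquad z=2+2(K-1)\ln2\ge K.$$
Then $\kappa\le\log\|r\|_\infty\le K-1$.

Put $Y_d=s_d\sum_{j\le d}1/s_j$, so that $H\le L_{D+1}\le Y_D/s_D$. One of $a_N,b_N$ equals $|X-\frac12|\le1/(Kr(X))$, and the other is at most $s_D$. By (7) and Lemma 2(i),
$$\mathbb E[N]\ge(2\ln2)\kappa+\ln K-\mathbb E[\ln Y_D]-1-\ln4.\tag{8}$$

We have $Y_0=1$ and $Y_{d+1}=1+(s_{d+1}/s_d)Y_d$. Given the past, $s_{d+1}/s_d\le\max\{U,1-U\}$ for a uniform variable $U$. Hence
$$\mathbb E[Y_{d+1}^2\mid\text{past}]\le1+\tfrac32Y_d+\tfrac7{12}Y_d^2\le\tfrac34Y_d^2+5.$$
The finite numbers $e_d=\mathbb E[Y_d^2;D\ge d]$ thus satisfy $e_{d+1}\le\frac34e_d+5\,\mathbb P(D\ge d)$. Summing gives
$$\mathbb E[Y_D^2]\le\sum_de_d\le4+20\,\mathbb E[N].$$
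The upper bound gives $\mathbb E[N]=O(K)$, so Jensen's inequality yields $\mathbb E[\ln Y_D]\le\frac12\ln K+O(1)$. By (8),
$$\mathbb E[N]\ge(2\ln2)\kappa+\tfrac12\ln K-O(1).$$
Since $K\ge\kappa+1$, this is the claimed bound. The right side diverges with $K$, so the upper bound forces $\kappa\to\infty$. ∎

## E Warm starts and codelength: Theorems 6 and 7

**Proof of Theorem 6.** Let $Q_i$ have density $r_i$. This density is a nondecreasing function of $r$, so it is unimodal.

The slice $i$ is chosen with probability $p_i$, and given $i$ we have $X'\sim Q_i$. Each starting cell is therefore reached with probability equal to its remaining mass at level zero. The proofs of Lemma 1, Theorem 1 and (2) now apply to $r_i$, with the recursion started from $L_{d_i}=0$. Hence the output has law $\sum_ip_iQ_i=Q$, and $D-d_i$ is at most the number of bad depths $d\ge d_i$ for $r_i$.

For the analysis, take $(X,H)$ uniform under the graph of $r$, and let $i$ be the slice containing $H$. Put $\tilde H=(H-y_i)/p_i$. Given $i$, the pair $(X,\tilde H)$ is uniform under the graph of $r_i$. Let $q=Q_i(r_i>\tilde H)$. Lemma 2(ii), applied to $r_i$ with a constant label, gives $\mathbb E[\log(1/q)]\le\log e$. By Lemma 4,
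$$\mathbb E[D-d_i\mid H]\le(t-d_i)_++4,\qquad t=\log\frac{\tilde H}q\le\log H+\log\frac1{p_i}+\log\frac1q.$$

We have $\log H\le(i+1)T$ and $d_i>iT+\log(1/p_i)-1$. Thus $(t-d_i)_+\le T+1+\log(1/q)$. Since $N=D-d_i+1$,
$$\mathbb E[N]\le T+6+\log e<T+8.$$

For the depth, $iT\le(\log H)_+$ gives
$$\max\{d_i,t\}\le(\log H)_++\log\frac1{p_i}+\log\frac1q.$$
It also gives $\mathbb E[i]\le\kappa/T$. Comparison with a geometric distribution bounds the entropy of $i$ by $\log(1+\kappa/T)+\log e$. Therefore
$$\mathbb E[D]\le\kappa+\log(1+\kappa/T)+4+2\log e,$$
and $4+2\log e<7$. ∎

**Proof of Theorem 7.** For an integer $K\ge1$, let $r=2^j/K$ on $[2^{-j},2^{1-j})$ for $j=1,\dots,K$, and let $r=0$ elsewhere. This ratio is unimodal, and
$$\kappa=\frac{K+1}2-\log K\le K.$$
Let $G$ be the index of the interval containing the output. It is uniform on $\{1,\dots,K\}$. We may assume $\mathbb E[N]<\infty$.

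Fix an integer $y\ge1$. Given everything seen so far, a newly examined proposal at depth $d$ is uniform on a set of mass $2^{-d}$. It therefore falls in $[0,2^{1-d-y})$ with probability at most $2^{1-y}$. If $G-D\ge y$, the returned proposal is one for which this happened. A union bound over the examined nodes gives
$$\mathbb P(G-D\ge y)\le2^{1-y}\,\mathbb E[N].$$
By (3), $\mathbb E[(G-D)_+]\le\log\mathbb E[N]+2$. Hence
$$\mathbb E[D]\ge\frac{K+1}2-\log\mathbb E[N]-2=\kappa+\log\frac K{\mathbb E[N]}-2\ge\kappa+\log\frac\kappa{\mathbb E[N]}-2.\qquad∎$$

**Proof of Corollary 1.** Suppose both parties know a number $a\ge\mathbb E[D]$. Encode $D$ with a Shannon code for the geometric distribution of mean $a$ on $\{0,1,\dots\}$, and append the $D$ path bits. This prefix code has expected length at most
$$\mathbb E[D]+\log(a+1)+\log e+1.$$
The average of $\kappa$ over $Y$ is $\mathbb I$. For GRCR, Theorem 2 allows $a=\mathbb I+5.5$. For Algorithm 2, Theorem 6 and Jensen's inequality allow $a=\mathbb I+\log(1+\mathbb I/T)+7$. Substituting these values gives the table. ∎
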